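\documentclass[pre]{revtex4}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newcommand{\Keff}{K_{\rm eff}}
\newcommand{\cD}{{\cal D}}
\newcommand{\cF}{{\cal F}}
\newcommand{\cH}{{\cal H}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\itr}{\int_{\rm tr}}

\begin{document}
\title{Edwards-like description of the parking lot model for
time-dependent tapping}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a flat measure of the Edwards type is asymptotically exact
for the parking lot model at finite, time-dependent tapping strength
$1/K(t)$, and we determine its parameters from the protocol. The system
is prepared in a weakly tapped steady state and is then annealed. Its
relative entropy per unit length with respect to the flat measure stays
small, and its void fraction is $1/\ln\Keff$ to leading order, where
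$\Keff(t)=\inf_{s\le t}[K(s)+\int_s^tdt'/K(t')]$. The smallest void
fraction that annealing can produce in a time $T$ is asymptotically
$2/\ln T$, whereas a linear ramp gives $3/\ln T$. The second
thermodynamic variable of the ensemble is the number of rods that must be
added to block the configuration. We also derive the distribution of the
gaps that can receive a rod, and the associated memory kernel. Far from
equilibrium, the ensemble built on the available line fraction fails to
reproduce this distribution.
\end{abstract}
\maketitle

\section{Introduction}
Edwards' hypothesis gives equal weight to all packings that share a few
macroscopic parameters \cite{EO89}. To be of use for a tapped granular
material \cite{NKBJN98,JTMJ00}, it must pass two tests. The flat measure
must be close to the distribution that the dynamics produces, and its
parameters must be computable from the tapping history. Studies of
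lattice models show that the first point cannot be taken for granted
\cite{BKLS00,dMGL02}.

Tarjus and Viot examined the hypothesis for the parking lot model, in
which hard rods adsorb on a line and desorb from it \cite{TV03}. They
introduced a flat measure at fixed density $\rho$ and fixed available
line fraction $\Phi$, found good agreement with simulations at high
density, and left open the prediction of the state for a given protocol.
They later closed the kinetic equations with this measure \cite{TV03b}.
The closure yields memory effects, but, as they noted, its relaxation
rate is of order $(\ln K)^2/K$ instead of $(\ln K)^3/K^2$. The latter
rate, and the inverse logarithmic compaction law at constant $K$, had been
obtained from heuristic arguments and other closures
\cite{JTT94,KB94,KNT99,TTV00}. The work closest to ours is that of Kolan,
Nowak and Tkachenko \cite{KNT99}. They identified the number of rods plus
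the number of fillable voids as the slow variable. Assuming independent
exponential gaps, they computed its drift and the spectrum of refilling
rates. None of these treatments comes with an error bound.

In this article we address both tests without any closure, for weak
tapping of time-dependent strength and in the thermodynamic limit.
Section~\ref{sec:model} specifies the model and the protocols. In
Section~\ref{sec:flat} we build a flat measure on a variant of the slow
variable of Ref.~\cite{KNT99}. In Section~\ref{sec:state} we bound its
distance to the true state and deduce the compaction law and the best
annealing schedule. The argument adapts the relative entropy and block
methods of hydrodynamic limits \cite{GPV88,Y91}. Section~\ref{sec:open}
treats memory effects and compares the new ensemble with that of
Ref.~\cite{TV03}. Two technical steps are carried out in the appendices.

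\section{The model and the tapping protocols}\label{sec:model}
Rods of unit length arrive on a ring of length $L$ at unit rate per unit
length, and stay if they overlap no other rod. Each rod is ejected at rate
$\epsilon(t)=1/K(t)$, the tapping strength. A configuration $\gamma$ has
$N$ rods separated by gaps $h_1,\dots,h_N$. A gap is \emph{open} if it is
longer than $1$. We denote by $f(\gamma,t)$ the probability density with
respect to $d\gamma=dx_1\cdots dx_N/N!$, and by $\E$ the corresponding
average. For a function of $j$ consecutive gaps we set
\begin{equation}
\langle\varphi\rangle=\frac1L\,\E\sum_{i=1}^N
\varphi(h_i,\dots,h_{i+j-1})=\int\varphi\,G_j\,dh_1\cdots dh_j ,
\end{equation}
which defines the gap distribution functions $G_j$. Thus
$\rho=\langle1\rangle$, $1-\rho=\langle h_1\rangle$ and
$\Phi=\langle(h_1-1)_+\rangle$.

An allowed insertion $\gamma\to\gamma\cup x$ carries a forward flux
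$a=f(\gamma)$ and a backward flux $b=\epsilon f(\gamma\cup x)$. We write
$\itr=L^{-1}\int d\gamma\int dx$ for the integral over these transitions.
The master equation then reads
\begin{equation}\label{eq:master}
\frac1L\frac{d}{dt}\E O=\itr(a-b)\,[O(\gamma\cup x)-O(\gamma)]
\end{equation}
for any observable $O$. In particular $\dot\rho=\Phi-\epsilon\rho$. At
constant $K$ the steady state $f\propto K^N$ is the hard-rod gas
\cite{T36}. As $L\to\infty$, its partition function is $e^{\zeta L+o(L)}$
and its gaps become independent and exponential with rate $\zeta$, where
$\zeta e^\zeta=K$.

We take the system to be in the steady state with parameter $K_0$ for
$t\le0$, and we assume that $z_0=\zeta(K_0)$ exceeds a large absolute
constant. For $t>0$, $K(t)\ge K_0$ is piecewise continuously
differentiable and may jump. The letter $C$ and the symbol $O(\cdot)$
refer to absolute constants. The limit $L\to\infty$ is taken first, and we
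omit terms that vanish in this limit uniformly on bounded time intervals.
This includes the contribution of rings holding a bounded number of rods.
Their probability is exponentially small in $L$, because the initial rods
survive independently with probability $\exp(-\int_0^t\epsilon)$. At
finite $L$ and $t$ the density $f$ is bounded above and away from zero, so
its entropy can be differentiated.

The history will enter through
\begin{equation}\label{eq:Keff}
\Keff(t)=\inf_{0\le s\le t}\left[K(s)+\int_s^t\frac{dt'}{K(t')}\right],
\qquad K(0)=K_0 .
\end{equation}
In the proofs we use a variant $z(t)$ of $\ln\Keff$, defined by
\begin{equation}\label{eq:z}
U(z(t))=\inf_{0\le s\le t}\left[U(\zeta(s))+\int_s^t\epsilon\,dt'\right],
\qquad U(z)=z^{-12}e^z ,
\end{equation}
with $\zeta(s)=\zeta(K(s))$. Since $K=\zeta^{13}U(\zeta)$, and since
$\zeta(s)\le z(t)$ at the infimum,
\begin{equation}\label{eq:zK}
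z^{-12}e^z\le\Keff\le ze^z .
\end{equation}

We call a protocol \emph{compacting} if $z(t)$ is nondecreasing. Every
\emph{annealing} protocol, meaning one with nondecreasing $K$, is
compacting. The tapping may also be increased, provided that it stays
below the equilibrium strength $1/(ze^z)$ of the level already reached.
By Eq.~(\ref{eq:z}), $U(z)$ grows at a rate at most $\epsilon$, with
equality when $z<\zeta$. A compacting protocol therefore satisfies, for
almost every $t$,
\begin{equation}\label{eq:zdot}
ze^z\le K,\qquad 0\le\dot z\le2\epsilon z^{12}e^{-z},\qquad
\dot z\ge\epsilon z^{12}e^{-z}\ \text{ if }\ ze^z<K .
\end{equation}

Finally, let $V(t)$ be the total increase of $\ln\ln K$ during $(0,t]$
that takes place in jumps or at times when $\dot K>(\ln K)^{-11}$. It
vanishes for slow protocols. For any annealing protocol,
$e^{V}\le\ln K(t)/\ln K_0$.

\section{Flat measure at fixed number of missing rods}\label{sec:flat}
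The least number of rods that must be placed in a gap $h$ to leave no open
gap is
\begin{equation}
m(h)=\lfloor(h+1)/2\rfloor .
\end{equation}
Let $M=\sum_im(h_i)$, with $M=\lfloor L/2\rfloor+1$ for the empty ring,
and let $\bar m=\E M/L$. The blocked configurations are those with $M=0$.
If no gap exceeds $3$, $M$ is the number of open gaps and $N+M$ is the
slow variable of Ref.~\cite{KNT99}.

An insertion splits a gap $h$ into gaps $h'$ and $h''$ with
$h+1=(h'+1)+(h''+1)$. It therefore changes $N+M$ by an amount
\begin{equation}\label{eq:chi}
\chi\in\{0,1\} .
\end{equation}
If $h',h''<1$, then $1<h<3$ and $\chi=0$. Hence $\chi=1$ requires that one
of the new gaps be open, and in particular that $h>2$. Counting open gaps
would not give Eq.~(\ref{eq:chi}) for long gaps, which is the reason for
using $M$.

We give equal weight to all configurations with the same $N$ and $M$. The
grand canonical form of this ensemble is
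\begin{equation}\label{eq:nu}
\nu_{z,\theta}(\gamma)\propto(ze^z)^Ne^{-\theta M},\qquad\theta\ge0 .
\end{equation}
In the macroscopic limit its gaps are independent, with probability
density $ze^ze^{-p(h+1)}w^{m(h)}$, where $w=e^{-\theta}$. Normalization
gives the equation of state
\begin{equation}
pe^p=ze^z\left[1-\frac{(1-w)e^{-p}}{1-we^{-2p}}\right],
\end{equation}
so the inverse compactivity is $p=z+O(e^{-z})$. The case $\theta=0$ is
equilibrium, and $\theta\to\infty$ gives the measure on blocked states of
Ref.~\cite{TV03}. From now on we choose $z=z(t)$ and
\begin{equation}\label{eq:theta}
\theta=\ln\frac{K}{ze^z}\ge0 .
\end{equation}
With this choice, every transition with $\chi=0$ obeys detailed balance
with respect to $\nu_{z,\theta}$, however far the system is from its
steady state.

\section{State reached for a given protocol}\label{sec:state}
\subsection{Validity of the flat measure}
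We measure the error by the relative entropy $H(f|\nu)=\E\ln(f/\nu)$.

\begin{theorem}\label{th:1}
There is an absolute constant $C_0\ge1$ with the following property. For a
compacting protocol, set
\begin{equation}\label{eq:delta}
\delta(t)=C_0\,e^{2V(t)}
\left[\frac{\ln z_0}{z_0}+e^{-z_0}\ln K(0^+)\right].
\end{equation}
At every time such that $\delta\le1/4$, and for every $j\ge1$,
\begin{gather}
H(f|\nu_{z,\theta})/L\le\delta,\qquad H(f|\nu_{z,0})/L\le\delta,
\label{eq:T1}\\
\int\left|G_j-\rho\,z^je^{-z(h_1+\dots+h_j)}\right|dh_1\cdots dh_j
\le\sqrt{2j\delta},\label{eq:T2}\\
(1-\rho)\ln\Keff=1+O(\sqrt\delta).\label{eq:T3}
\end{gather}
\end{theorem}

The bound does not grow with the elapsed time, except through $V$. Since
$\nu_{z,0}$ depends on $N$ only, the chain rule for relative entropy gives
a microcanonical statement as well. Condition $f$ on $N$ and on any
further variable, such as $M$ or the available length. The result is, on
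average, within a relative entropy $\delta L$ of the flat measure with the
same values. In this sense Theorem~\ref{th:1} also proves the approximate
validity of the ensemble of Ref.~\cite{TV03}.

To prove the theorem we follow the evolution of
\begin{equation}
\cF=\cH+\theta\bar m,\qquad
\cH=\frac1L\E\ln f-\rho\ln(ze^z)+z .
\end{equation}
Appendix~\ref{app:A} shows that $\cH\ge0$, that
Eqs.~(\ref{eq:T1})--(\ref{eq:T3}) follow from $\cF\le\delta$, and that
\begin{equation}\label{eq:mF}
\bar m\ln K\le2\left(\cF+2e^{-z/3}\right).
\end{equation}
Initially $\cH=0$ and $\bar m\le2e^{-z_0}$, so
$\cF(0^+)\le2e^{-z_0}\ln K(0^+)$.

We apply Eq.~(\ref{eq:master}) to $\ln f$, $N$ and $M$. Using
$f(\gamma\cup x)/f(\gamma)=Kb/a$ and Eq.~(\ref{eq:theta}), we obtain the
exact balance
\begin{equation}\label{eq:balance}
\dot\cF=\itr(a-b)\left[\theta\chi-\ln\frac ab\right]
+\dot z\left(1-\rho-\frac\rho z\right)+\dot\theta\,\bar m .
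\end{equation}
Each term will be compared with the dissipation
\begin{equation}
\cD=\itr\left(\sqrt a-\sqrt b\right)^2 .
\end{equation}
Let $n_2$ be the density of gaps longer than $2$. In Appendix~\ref{app:B}
we prove that, whatever the form of $f$, the condition
$\epsilon\le e^{-z}$ implies
\begin{align}
\Phi&\le2\epsilon+2\cD,\label{eq:E1}\\
n_2+\epsilon\bar m&\le Cz^{10}\left(\epsilon e^{-z}+\cD\right),
\label{eq:E2}\\
1-\rho-\rho/z&\le Cz^{-2}\ln z+Cz^{-13}e^z\,\cD/\epsilon .\label{eq:E3}
\end{align}

\emph{First term.} Let $I$ be the integrand plus $(\sqrt a-\sqrt b)^2$.
Since $(a-b)\ln(a/b)\ge4(\sqrt a-\sqrt b)^2$, we have $I\le0$ unless
$\theta>0$, $\chi=1$ and $a>b$. In that case we use
$(\sqrt a-\sqrt b)^2\le a-b$ and $1+x\le e^x$ to get, for any
$\kappa\ge0$,
\begin{equation}\label{eq:point}
I\le(a-b)\left[1+\theta-\ln\frac ab\right]
\le\kappa\,a+e^{\theta-\kappa}\,b .
\end{equation}
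The larger of the two new gaps has length $1+v$ with $v>0$. We choose
$\kappa=\max(0,\ln(\eta/v))$ with $\eta=z^{-11}$. The gap that is split is
longer than $2$, and the integral of $\kappa$ over the insertion position
in this gap is at most $2\int_0^\eta\ln(\eta/v)\,dv=2\eta$. The term
$\kappa a$ thus contributes at most $2\eta n_2$. Next,
$e^{-\kappa}\le[(h'-1)_++(h''-1)_+]/\eta$ and
$e^\theta\epsilon=1/(ze^z)$, so the other term contributes at most
$2\Phi/(\eta ze^z)$. By Eqs.~(\ref{eq:E1}) and (\ref{eq:E2}), the sum of
the two is at most $Cz^{10}\epsilon e^{-z}+C\cD/z$. This sum is present
only if $\theta>0$, and then Eq.~(\ref{eq:zdot}) gives
$z^{10}\epsilon e^{-z}\le\dot z/z^2$. In all cases,
\begin{equation}\label{eq:term1}
\itr(a-b)\left[\theta\chi-\ln\frac ab\right]
\le-\cD+\frac{C\cD}z+\frac{C\dot z}{z^2} .
\end{equation}
No factor $\theta$ remains, so this bound is uniform as $K\to\infty$.

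\emph{Second term.} Equation~(\ref{eq:E3}) and the upper bound on $\dot z$
in Eq.~(\ref{eq:zdot}) give
\begin{equation}\label{eq:term2}
\dot z\left(1-\rho-\frac\rho z\right)
\le C\dot z\,\frac{\ln z}{z^2}+\frac{C\cD}z .
\end{equation}

\emph{Third term.} It vanishes at almost every time at which $\theta=0$.
Otherwise it is at most $\bar m\dot K/K=\epsilon\bar m\dot K$. If
$\dot K\le(\ln K)^{-11}$, then $\dot K\le z^{-11}$, and Eq.~(\ref{eq:E2})
bounds the term by $C\cD/z+C\dot z/z^2$. If $K$ increases faster,
Eq.~(\ref{eq:mF}) bounds it by $2(\cF+2e^{-z_0/3})\dot V$. An upward jump
of $K$ obeys the same bound, as one sees by raising $K$ continuously at
fixed $f$ and $z$. A downward jump does not increase $\cF$.

For large $z_0$ the terms $C\cD/z$ add up to less than $\cD$. We are left
with
\begin{equation}
d\cF\le C\,\frac{\ln z}{z^2}\,dz+2\left(\cF+2e^{-z_0/3}\right)dV .
\end{equation}
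The function $z(t)$ is nondecreasing, and
$\int_{z_0}^\infty z^{-2}\ln z\,dz=(1+\ln z_0)/z_0$. Gronwall's lemma
gives $\cF\le\delta$, which proves Theorem~\ref{th:1}.

\subsection{Annealing schedules}
Consider first a quench from $K_0=(\ln K)^2$ to a large constant $K$. Here
$V=0$, and $\delta\to0$ as $K\to\infty$, uniformly in time. One finds
$\Keff=\min(K,K_0+t/K)$. This is the inverse logarithmic law, with
saturation at $t\approx K^2$, as expected from Refs.~\cite{KNT99,TTV00}.

For $K=(t+t_0)^\alpha$ with $0<\alpha<1$ and $t_0$ large, $V=0$ again, and
$\ln\Keff\sim\min(\alpha,1-\alpha)\ln t$. At late times,
\begin{equation}
1-\rho=\frac{1+O(\sqrt\delta)}{\min(\alpha,1-\alpha)\ln t} .
\end{equation}
The density follows its equilibrium value to leading order for
$\alpha\le1/2$, and falls behind it for $\alpha>1/2$.

Over a finite time one can treat all annealing protocols at once, however
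abrupt they are and however large $K$ becomes.

\begin{corollary}\label{cor:1}
Let $T\to\infty$ with $(\ln T)^{3/4}\le\ln K_0\le\frac12\ln T$. Uniformly
over all annealing protocols,
\begin{equation}\label{eq:limit}
1-\rho(T)=\frac{1+o(1)}{\ln\Keff(T)}\ge\frac{2-o(1)}{\ln T} .
\end{equation}
The lower bound is attained by the constant protocol $K=\sqrt T$.
\end{corollary}

To bound $\Keff$, let $s$ in Eq.~(\ref{eq:Keff}) approach from below the
last time at which $K\le\sqrt T$. This gives $\Keff(T)\le2\sqrt T$, while
$K=\sqrt T$ gives $\Keff(T)=\sqrt T$.

To prove the equality in Eq.~(\ref{eq:limit}), let $t_1$ be the time at
which $K$ first exceeds $T^2$, with $t_1=T$ if it never does. Up to $t_1$,
Theorem~\ref{th:1} applies with $\delta\le C(\ln T)^{-1/4}\ln\ln T$. After
$t_1$ we have $\int\epsilon\le1/T$, so $\Keff$ changes by at most $1/T$.
The quantity $N+\sum_i\lfloor h_i\rfloor$ does not increase in an
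insertion and increases by at most $1$ in an ejection. Since
$\lfloor h\rfloor\le2m(h)$, it follows that
\begin{equation}
-1/T\le\rho(T)-\rho(t_1)\le2\bar m(t_1)+1/T .
\end{equation}
By Eq.~(\ref{eq:mF}), $\bar m(t_1)\le C\delta/z(t_1)$. Both bounds are
therefore $o(1/\ln\Keff)$, which proves the corollary.

For example, take the ramp $\epsilon=(1-t/T)^r/K_0$ with $r>0$ fixed and
$\ln K_0=o(\ln T)$. The bracket in Eq.~(\ref{eq:Keff}) is
$K+TK_0^{1/r}K^{-1-1/r}/(r+1)$ with $K=K(s)$. Minimizing over $s$ gives
\begin{equation}
1-\rho(T)=\frac{2+1/r+o(1)}{\ln T} .
\end{equation}
A linear ramp thus leaves asymptotically $3/2$ times the optimal void
fraction.

\section{Open gaps and memory effects}\label{sec:open}
Open gaps are too rare to be resolved by Theorem~\ref{th:1}, yet they
govern the response to a change of tapping. We write their length as
$1+u$. The distribution of $u$ for the gap that receives the next rod is
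$uG_1(1+u)/\Phi$.

\begin{theorem}\label{th:2}
Under the assumptions of Theorem~\ref{th:1}, let $z=z(t)$, and let
$\epsilon_*\le z^{-2}$ be an upper bound on $\epsilon$ in the interval
$[t-1/\epsilon_*,t]$. Then
\begin{equation}\label{eq:open}
\int_0^\infty du\,u\left|G_1(1+u,t)-z^2ue^{-zu}
\int_{t-1/\epsilon_*}^tds\,\epsilon(s)e^{-u(t-s)}\right|
\le C\epsilon_*\sqrt\delta .
\end{equation}
In particular,
\begin{equation}\label{eq:kernel}
\Phi(t)=\int_{t-1/\epsilon_*}^tds\,
\frac{2z^2\,\epsilon(s)}{(z+t-s)^3}+O(\epsilon_*\sqrt\delta).
\end{equation}
\end{theorem}

The factor $z^2ue^{-zu}$ is the spectrum of refilling rates proposed for
the steady state in Ref.~\cite{KNT99}. Theorem~\ref{th:2} shows that it
also holds out of equilibrium.

For the proof, note that $U(z)$ changes by at most $1$ over the interval.
Theorem~\ref{th:1} therefore gives $1-\rho\le C/z$ throughout. We set
$\Delta=1/(\epsilon_*\sqrt z)$.

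We first dispose of long gaps. Let $W=\int_2^\infty hG_1\,dh\le1$. A gap
$h>2$ contributes to $\dot W$, through insertions, the amount
$[(h-1)^2-4]_+-h(h-1)\le-h$. An ejection raises $LW$ by at most $5$, and
only if the two adjacent gaps add up to more than $1$. Such pairs have
density at most $2(1-\rho)$. Hence $\dot W\le-W+C\epsilon_*/z$, and so
$W\le C\epsilon_*/z$ on $[t-\Delta,t]$. The range $u>1$ therefore
contributes at most $C\epsilon_*/z$ to Eq.~(\ref{eq:open}).

For $0<u<1$ we use the exact equation \cite{TTV00,TV03b}
\begin{equation}\label{eq:gap}
\partial_tG_1(1+u)=-(u+2\epsilon)G_1(1+u)+\epsilon J(u)
+2\int_{2+u}^\infty G_1\,dh ,
\end{equation}
where $J(u)=\int_0^uG_2(h,u-h)\,dh$. We solve it from $t-\Delta$ to $t$,
multiply by $u$, and estimate the result in $L^1(0,1)$. We use repeatedly
that $\int_{-\infty}^tu\,e^{-u(t-s)}ds=1$. There are five errors.

(i) The initial condition contributes at most
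$C/(z\Delta)=C\epsilon_*/\sqrt z$. Indeed $ue^{-u\Delta}\le1/\Delta$, and
the density of open gaps is at most $1-\rho$.

(ii) The last term of Eq.~(\ref{eq:gap}) is at most $W$ and contributes at
most $C\epsilon_*/z$.

(iii) The factor $\exp(-2\int\epsilon)$ equals $1+O(z^{-1/2})$.

(iv) Each insertion or ejection removes and creates a total of five pairs
of adjacent gaps. Together with $\dot\rho=\Phi-\epsilon\rho$, this gives
\begin{equation}
\int du\sup_{t-\Delta\le s\le t}|J(u,s)-J(u,t)|
\le5\int_{t-\Delta}^t(\Phi+\epsilon\rho)\,ds\le\frac C{\sqrt z} .
\end{equation}
By Eq.~(\ref{eq:T2}), $J(u,t)$ is within $C\sqrt\delta$ of $z^2ue^{-zu}$
in $L^1$. Replacing $J$ by this function thus costs at most
$C\epsilon_*(\sqrt\delta+z^{-1/2})$.

(v) Extending the time integral back to $t-1/\epsilon_*$ adds at most
$\epsilon_*z^2/(z+\Delta)^2\le\epsilon_*/z$.

Since $\delta\ge1/z$, these estimates prove Eq.~(\ref{eq:open}).
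Equation~(\ref{eq:kernel}) follows by integrating over $u$.

Suppose now that, within a compacting protocol, the strength is switched
from $\epsilon_1$ to $\epsilon_2$ at a time $t_w$. Assume that
$\epsilon_1$ has been held for a time $1/\epsilon_*$, where
$\epsilon_*=\max(\epsilon_1,\epsilon_2)$. Inserting Eq.~(\ref{eq:kernel})
in $\dot\rho=\Phi-\epsilon\rho$ gives, for $0\le s\le1/\epsilon_*$,
\begin{equation}
\rho(t_w+s)-\rho(t_w)=(\epsilon_1-\epsilon_2)\frac{zs}{z+s}
+O(\epsilon_*s\sqrt\delta).
\end{equation}
On the time scale $z$, stronger tapping loosens the packing and weaker
tapping compacts it. This is the sign of the memory effect observed in
Ref.~\cite{JTMJ00}.

We can now compare the two ensembles. If $K$ has been constant for a time
$K$, Theorem~\ref{th:2} shows that $\Phi\simeq1/K$ and that the
distribution $uG_1(1+u)/\Phi$ is close to $z^2ue^{-zu}$. The ensemble
(\ref{eq:nu}) gives $G_1(1+u)\simeq\epsilon z^2e^{-zu}$ for $u<2$, in
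agreement with both statements. The ensemble of Ref.~\cite{TV03} has
\begin{equation}\label{eq:TV}
G_1(h)=Ae^{-z'h}\quad(h<1),\qquad G_1(1+u)=Ae^{-z'}e^{-\lambda u},
\end{equation}
where $\lambda=z'+y$, and $y$ is the parameter conjugate to the available
length. It predicts the distribution $\lambda^2ue^{-\lambda u}$.

\begin{corollary}\label{cor:2}
Consider a sequence of states with $\delta\to0$ in which $K$ has been
constant for a time $K$, and $\ln K\ge(1+c)z$ for a fixed $c>0$. Fit
Eq.~(\ref{eq:TV}) to the true values of $\rho$ and $\Phi$. Then
$\lambda/z\to\infty$. The total variation distance between the predicted
and the true distributions of $u$ therefore tends to its maximal value $1$.
\end{corollary}

Suppose on the contrary that $\lambda/z$ stays bounded along a
subsequence. In Eq.~(\ref{eq:TV}) the open gaps have density $\lambda\Phi$
and total length $(\lambda+1)\Phi$, and both are then exponentially small
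in $z$. The remaining gaps have density $1-o(1)$ and mean length
$(1+o(1))/z$. This mean equals $1/z'-1/(e^{z'}-1)$, a decreasing function
of $z'$, so $z'\sim z$ and $A\sim z$. It follows that
$\Phi=Ae^{-z'}/\lambda^2\ge e^{-(1+o(1))z}$. This contradicts
$\Phi\sim1/K\le e^{-(1+c)z}$ and proves the corollary.

The hypotheses of Corollary~\ref{cor:2} hold for the quench considered
above, at all times $t=K^{1+\beta}$ with $\beta\in(0,1)$ fixed. The failure
thus extends over the logarithmic regime. The reason is that fixing $\Phi$
makes open gaps rare by making them short, whereas the dynamics makes them
rare without changing their typical length.

\section{Conclusion}
For weak compacting protocols, the state of the parking lot model is flat
up to the explicit error (\ref{eq:delta}), and its compactivity is
determined by the single functional (\ref{eq:Keff}) of the history. This
answers, to leading order and for these protocols, the question raised at
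the end of Ref.~\cite{TV03}. It also identifies the best annealing
schedule. At constant tapping strength the open gaps are described by the
ensemble at fixed $N$ and $M$, and, far from equilibrium, not by the
ensemble at fixed $\rho$ and $\Phi$. After a change of strength they are
described by the Laplace transform of the recent history,
Eq.~(\ref{eq:open}).

Several limitations should be kept in mind. The system starts from a
weakly tapped steady state, and a direct quench from the empty line is not
covered. Protocols that tap above the equilibrium strength of the current
level are not covered either, so the optimality of $2/\ln T$ is proved
among annealing protocols only. Our bounds do not determine the density
fluctuations. Finally, the constants and the powers of $z$ have not been
optimized, and the results are asymptotic. They give no numerical guarantee
at the values $K=500$ and $K=5000$ simulated in Ref.~\cite{TV03}.

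\appendix
\section{Gap averages from the entropy}\label{app:A}
For any function $\Psi$ of the configuration, Jensen's inequality gives
\begin{equation}\label{eq:jensen}
\frac{\E\Psi}L\le\cH+\frac1L\ln\int d\gamma\,(ze^z)^Ne^{-zL}e^{\Psi}.
\end{equation}
Because $\sum_ih_i=L-N$, the part of the integral with $N\ge1$ rods is
\begin{equation}
\frac LN\int dh_1\cdots dh_{N-1}\;e^\Psi\prod_{i=1}^Nze^{-zh_i},
\end{equation}
where $h_N\ge0$ is determined by the other gaps.

Take $\Psi=\sum_i\varphi(h_i,\dots,h_{i+j-1})$. We assume either that
$\varphi$ is bounded, or that $j=1$ and $\varphi(h)-zh$ is bounded above.
The factors that involve $h_N$ are then bounded independently of $L$.
After removing them we drop the constraint $h_N\ge0$. What remains is an
average $\E_z$ over independent exponential gaps of rate $z$. We split the
sum into $j$ classes of nonoverlapping windows and apply H\"older's
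inequality. The prefactor $L/N$ and the sum over $N\le L$ contribute
$O(L^{-1}\ln L)$ to Eq.~(\ref{eq:jensen}). Hence
\begin{equation}\label{eq:A}
\langle\varphi\rangle\le\cH+\frac1j\max\left(0,\ln\E_ze^{j\varphi}\right).
\end{equation}
We apply this to four functions.

(i) The choice $\varphi=0$ shows that $\cH\ge0$. The same calculation shows
that the normalizing constant of Eq.~(\ref{eq:nu}) is at most
$e^{zL+o(L)}$. Therefore $H(f|\nu_{z,\theta})/L\le\cF$ and
$H(f|\nu_{z,0})/L\le\cH\le\cF$. If $\cF\le\delta$, this is
Eq.~(\ref{eq:T1}).

(ii) For $\varphi=2zm(h)/3$ we have
$\E_ze^\varphi\le1+\sum_{l\ge1}e^{2zl/3-z(2l-1)}\le1+2e^{-z/3}$. Thus
$(\theta+2z/3)\bar m\le\cF+2e^{-z/3}$. Moreover
$\theta+2z/3=\ln K-\ln z-z/3\ge\frac12\ln K$, because $z\le\ln K$ and $z$
is large. This proves Eq.~(\ref{eq:mF}).

(iii) For $\varphi=\beta(\psi-\E_z\psi)$ with $|\psi|\le1$, Hoeffding's
lemma gives $\ln\E_ze^{j\varphi}\le j^2\beta^2/2$. If $\cH\le\delta$, the
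choice $\beta=\sqrt{2\delta/j}$ yields
$\langle\psi\rangle-\rho\,\E_z\psi\le\sqrt{2j\delta}$. The finite-size
terms are uniform in $\psi$, and Eq.~(\ref{eq:T2}) follows.

(iv) For $\varphi=\beta(zh-1)$ with $|\beta|\le1/2$ we have
$\ln\E_ze^\varphi=-\beta-\ln(1-\beta)\le\beta^2$. If
$\cH\le\delta\le1/4$, the choices $\beta=\pm\sqrt\delta$ give
$|z(1-\rho)-\rho|\le2\sqrt\delta$. Together with Eq.~(\ref{eq:zK}) and
$z^{-1}\ln z\le\delta$, this proves Eq.~(\ref{eq:T3}).

\section{Estimates in terms of the dissipation}\label{app:B}
We prove Eqs.~(\ref{eq:E1})--(\ref{eq:E3}). Integrating
$a\le2b+2(\sqrt a-\sqrt b)^2$ over all transitions gives
Eq.~(\ref{eq:E1}). Integrating it over the insertions into gaps longer
than $2$ gives
\begin{equation}\label{eq:n2}
n_2\le2\epsilon R+2\cD,\qquad R=\langle{\bf 1}_{h_1+h_2>1}\rangle .
\end{equation}
We set $X=\epsilon+\cD/\epsilon$, so that $\Phi\le2X$.

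\subsection{Replacement by a flat block}
Let $k=\lceil z^2\rceil$. Mark a rod, and call $h_1,\dots,h_k$ the gaps to
its right and $F$ their sum. The measure $d\gamma$, summed over the choice
of the marked rod, is Lebesgue measure in the ordered positions. Fix all
rods except the $k-1$ rods inside the block. Under this reference measure
the $k$ gaps are then uniform on the simplex of total length $F$. An
overbar denotes the average on this simplex, and ${\rm Var}$ the
corresponding variance. We write ${\rm Var}_i$ for the variance when only
the $i$th inner rod is moved, uniformly between its neighbors.

The chain that makes each of these moves at unit rate is a closed version
of the model of Ref.~\cite{KMP82}. Its spectral gap is
$1-\cos(\pi/k)\ge2/k^2$ (Proposition 1 of Ref.~\cite{CLL20}). That is, for
every square-integrable $g$,
\begin{equation}\label{eq:poincare}
{\rm Var}\,g\le\frac{k^2}2\sum_{i=1}^{k-1}\overline{{\rm Var}_i\,g}.
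\end{equation}
We take $g=\sqrt f$ and write the dissipation as
\begin{equation}
\cD=\frac1L\int d\gamma\sum_{x\in\gamma}
\left[\sqrt\epsilon\,g(\gamma)-g(\gamma\setminus x)\right]^2 .
\end{equation}
The term $g(\gamma\setminus x)$ does not depend on the position of $x$.
The average of the square over this position is therefore at least
$\epsilon$ times the variance of $g$. Hence, for each $i$, the integral of
${\rm Var}_i\,g$ over marked configurations is at most $L\cD/\epsilon$. By
Eq.~(\ref{eq:poincare}), the integral of ${\rm Var}\,g$ is at most
$Lk^3\cD/(2\epsilon)$.

Let $\varphi$ be a function of the block with $0\le\varphi\le1$. Writing
$g=\bar g+(g-\bar g)$ gives
\begin{equation}
\overline{\varphi f}\le2\bar\varphi\bar f+2\,{\rm Var}\,g,\qquad
\bar\varphi\bar f\le2\,\overline{\varphi f}+3\,{\rm Var}\,g .
\end{equation}
After integration,
\begin{equation}\label{eq:replace}
\langle\varphi\rangle\le2\langle\bar\varphi\rangle+2k^3X,\qquad
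\langle\bar\varphi\rangle\le2\langle\varphi\rangle+2k^3X .
\end{equation}
We apply the second inequality to $\varphi=\min(1,(h_1-1)_+)$, for which
$\langle\varphi\rangle\le\Phi$. Its flat average is an increasing function
$q(F)$, and
\begin{equation}\label{eq:q}
q(F)=\int_1^2\left(1-\frac sF\right)_+^{k-1}ds,\qquad
\langle q\rangle\le Ck^3X .
\end{equation}

\subsection{Proof of Eq.~(\ref{eq:E2})}
The flat probability that $h_1+h_2>1$ is at most $k(1-1/F)_+^{k-2}$,
because $(h_1+h_2)/F$ has the beta distribution with parameters $2$ and
$k-2$. For $F<2$ this is at most $k2^{2-k}\le e^{-z}$. For $F\ge2$ we keep
only $s\le1+1/k$ in Eq.~(\ref{eq:q}), which gives
\begin{equation}
q(F)\ge\frac1k\left(1-\frac1k\right)^{k-1}\left(1-\frac1F\right)^{k-1}
\ge\frac1{2ek}\left(1-\frac1F\right)^{k-2}.
\end{equation}
In both cases the probability is at most $2ek^2q(F)+e^{-z}$. The first
inequality in Eq.~(\ref{eq:replace}), with $\epsilon\le e^{-z}$, then
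yields
\begin{equation}
R\le Ck^5X+2e^{-z}\le Cz^{10}\left(e^{-z}+\cD/\epsilon\right).
\end{equation}
Since $m(h)\le{\bf 1}_{h>1}+(h-1)_+/2$, we have $\bar m\le R+\Phi/2$.
Combining these bounds with Eq.~(\ref{eq:n2}) proves Eq.~(\ref{eq:E2}).

\subsection{Proof of Eq.~(\ref{eq:E3})}
Let $Y=z-20\ln z$ and $F_0=k/Y$. Every block satisfies
$F\le F_0+k{\bf 1}_{F>F_0}+\sum_{i=1}^k(h_i-1)_+$. Since
$\langle F\rangle=k(1-\rho)$ and $q$ is increasing,
\begin{equation}\label{eq:free}
1-\rho\le\frac\rho Y+\frac{\langle q\rangle}{q(F_0)}+\Phi .
\end{equation}
We keep only $s\le1+1/Y$ in Eq.~(\ref{eq:q}), and use
$\ln(1-x)\ge-x-x^2$ for $0\le x\le1/2$ together with $(Y+1)^2\le k$. This
gives
\begin{equation}
q(F_0)\ge\frac1Y\left(1-\frac{Y+1}k\right)^k\ge\frac{e^{-Y-2}}Y .
\end{equation}
The last two terms of Eq.~(\ref{eq:free}) are therefore at most
$Ck^3Ye^YX\le Cz^{-13}e^zX$. Finally, $1/Y-1/z\le Cz^{-2}\ln z$ and
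$\epsilon e^z\le1$, which gives Eq.~(\ref{eq:E3}).

\begin{thebibliography}{99}
\bibitem{EO89} S. F. Edwards and R. B. S. Oakeshott, Physica A {\bf 157},
1080 (1989).
\bibitem{NKBJN98} E. R. Nowak, J. B. Knight, E. Ben-Naim, H. M. Jaeger,
and S. R. Nagel, Phys. Rev. E {\bf 57}, 1971 (1998).
\bibitem{JTMJ00} C. Josserand, A. Tkachenko, D. Mueth, and H. Jaeger,
Phys. Rev. Lett. {\bf 85}, 3632 (2000).
\bibitem{BKLS00} A. Barrat, J. Kurchan, V. Loreto, and M. Sellitto, Phys.
Rev. Lett. {\bf 85}, 5034 (2000).
\bibitem{dMGL02} G. De Smedt, C. Godr\`eche, and J. M. Luck, Eur. Phys. J.
B {\bf 27}, 363 (2002).
\bibitem{TV03} G. Tarjus and P. Viot, {\em Edwards-like statistical
mechanical description of the parking lot model for vibrated granular
materials}, arXiv:cond-mat/0307267 (2003).
\bibitem{TV03b} G. Tarjus and P. Viot, {\em Memory and Kovacs effects in
the parking-lot model: an approximate statistical-mechanical treatment},
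arXiv:cond-mat/0310738 (2003).
\bibitem{JTT94} X. Jin, G. Tarjus, and J. Talbot, J. Phys. A {\bf 27},
L195 (1994).
\bibitem{KB94} P. L. Krapivsky and E. Ben-Naim, J. Chem. Phys. {\bf 100},
6778 (1994).
\bibitem{KNT99} A. J. Kolan, E. R. Nowak, and A. V. Tkachenko, Phys. Rev.
E {\bf 59}, 3094 (1999).
\bibitem{TTV00} J. Talbot, G. Tarjus, and P. Viot, J. Phys. A {\bf 32},
2997 (1999); Phys. Rev. E {\bf 61}, 5429 (2000).
\bibitem{GPV88} M. Z. Guo, G. C. Papanicolaou, and S. R. S. Varadhan,
Commun. Math. Phys. {\bf 118}, 31 (1988).
\bibitem{Y91} H.-T. Yau, Lett. Math. Phys. {\bf 22}, 63 (1991).
\bibitem{T36} L. Tonks, Phys. Rev. {\bf 50}, 955 (1936).
\bibitem{KMP82} C. Kipnis, C. Marchioro, and E. Presutti, J. Stat. Phys.
{\bf 27}, 65 (1982).
\bibitem{CLL20} P. Caputo, C. Labb\'e, and H. Lacoin, Ann. Probab.
{\bf 48}, 2449 (2020); arXiv:1904.01088.
\end{thebibliography}
\end{document}
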